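\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Independent sets in expanding bipartite regular graphs:\\ a short proof of the asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collares, Erde, Geisler and Kang expanded the independence polynomial of a $d$-regular bipartite graph with bounded co-degree and suitable vertex-expansion to arbitrary order, for bounded fugacities $\lambda\ge C\log^2 d/d^{1/2}$. Their proof rests on the refined graph container lemma of Jenssen, Malekshahian and Park. We give a short proof in which the only quoted result is the Koteck\'y--Preiss condition. The container lemma is replaced by a single inequality, which follows from random sampling and Jensen's inequality. For the hypercube and related graphs, the same argument yields the expansion down to $\lambda= C\log^2 d/d$.
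\end{abstract}

\maketitle

\section{Introduction}

In a bipartite graph every subset of a partition class is independent. If the graph is regular and expands, one expects a typical independent set to differ from such a subset only by sparse defects, and making this precise leads to very accurate counting formulae.

Write $\mathcal{I}(G)$ for the family of independent sets of a graph $G$, and $i(G)$ for their number. The model result concerns the $d$-dimensional hypercube $Q^d$, for which Korshunov and Sapozhenko~\cite{KS} proved
\[
 i(Q^d)=(1+o(1))\,2\sqrt{e}\,2^{2^{d-1}}.
\]
Sapozhenko's later proof~\cite{Sa} (see~\cite{Ga19} for an account) introduced the graph container lemma on which much of the subsequent work depends.

The weighted form of the problem asks for the \emph{independence polynomial}
\[
 Z(G,\lambda)\coloneqq\sum_{I\in\mathcal{I}(G)}\lambda^{|I|},
\]
which is the partition function of the hard-core model at \emph{fugacity} $\lambda>0$. Following work of Kahn~\cite{Ka}, Galvin~\cite{Ga11} proved a weighted container lemma for $\lambda\ge C\log d/d^{1/3}$, and suggested that the true range is $\lambda=\tilde\Omega(1/d)$. Jenssen and Perkins~\cite{JP} combined his lemma with the cluster expansion to expand $Z(Q^d,\lambda)$ to any order, and Jenssen, Perkins and Potukuchi~\cite{JPP} applied this approach to general bipartite expanders. Jenssen, Malekshahian and Park~\cite{JMP} extended the container lemma to $\lambda\ge C\log^2d/d^{1/2}$. From their lemma, Collares, Erde, Geisler and Kang~\cite{CEGK} derived an expansion of $Z(G,\lambda)$ for a wide class of graphs.

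Since then, Geisler, Kang, Sarantis and Wdowinski~\cite{GKSW1,GKSW2} have carried the container approach over to the antiferromagnetic Ising model, with $\log^{3/2}d$ in place of $\log^2 d$. Hadas and Peled~\cite{HP} used entropy to prove long-range order on regular bipartite expanders, in particular on $Q^d$ for $\lambda\ge C\log d/d$. Their estimates concern the configuration as a whole and do not give an expansion of $Z(G,\lambda)$.

The purpose of this paper is to give a short proof of the main theorem of~\cite{CEGK} which uses none of these results.

\subsection{Main results}
A graph has \emph{co-degree at most $\Delta_2$} if no two distinct vertices have more than $\Delta_2$ common neighbours. Below, $L_j^{\cD}$ is the $j$-th term of the cluster expansion on the partition class $\cD$. It is the explicit finite sum~\eqref{e:L}.

\begin{theorem}[{\cite[Theorem 1.1]{CEGK}}]\label{t:main}
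Fix $\Delta_2\in\mathbb{N}$ and $c>0$, and let the constant $C_0$ be large enough in terms of these. Let $C_0\log^2d/d^{1/2}\le\lambda\le C_0$. Let $G$ be a $d$-regular bipartite graph on $n$ vertices, with classes $\cO,\cE$ and co-degree at most $\Delta_2$, in which every subset $X$ of either class satisfies
\begin{enumerate}[(P1)]
\item $|N(X)|\ge\frac{32\log d}{\min(\lambda,1)}|X|$ whenever $|X|\le d^3\log n$;
\item $|N(X)|\ge(1+c/d)|X|$ whenever $|X|\le n/4$.
\end{enumerate}
Then, for each fixed $k\ge1$,
\[
 Z(G,\lambda)=\left((1+\lambda)e^{\lambda/(1+\lambda)^d}\right)^{n/2}
 \sum_{\cD\in\{\cO,\cE\}}\exp\Biggl(\sum_{j=2}^kL_j^{\cD}+\varepsilon_k^{\cD}\Biggr),
\]
where, as $d\to\infty$,
\[
 |L_j^{\cD}|=O\left(\frac{nd^{2(j-1)}\lambda^j}{(1+\lambda)^{jd}}\right)
 \qquad\text{and}\qquad
 |\varepsilon_k^{\cD}|=O\left(\frac{nd^{2k}\lambda^{k+1}}{(1+\lambda)^{(k+1)d}}\right).
\]
In particular, $i(G)=2^{n/2+1}\exp\bigl(n/2^{d+1}+O(nd^2/2^{2d})\bigr)$.
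\end{theorem}

The statement in~\cite{CEGK} also assumes $n=\omega(d^5)$, which we shall not need.

The difficulty in Theorem~\ref{t:main} is to show that large defects are negligible. A defect is a \emph{$2$-linked} set $A\subseteq\cD$, that is, a non-empty set which becomes connected when vertices with a common neighbour are joined. The \emph{weight} of a set $A\subseteq\cD$ is
\[
 w(A)\coloneqq\frac{\lambda^{|A|}}{(1+\lambda)^{|N(A)|}}.
\]
For an integer $m\ge2$ we measure the boundary of $N(A)$ by
\[
 \Phi_m(A)\coloneqq\sum_{x\in\cD}\bigl(p_A(x)-p_A(x)^m\bigr),
 \qquad\text{where}\qquad p_A(x)\coloneqq\frac{|N(x)\cap N(A)|}{d}.
\]
The following inequality takes the place of the container lemma. It assumes neither (P1) nor (P2).

\begin{theorem}\label{t:key}
Let $d\ge5$, and let $\cD$ be a class of a $d$-regular bipartite graph with $n$ vertices and co-degree at most $\Delta_2$. If $m\ge2$ is an integer and $\log(1+\lambda)\ge216\Delta_2m\log^2d/d$, then
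\[
 \sum_{\substack{A\subseteq\cD\\ A\ 2\text{-linked}}}
 w(A)\,(1+\lambda)^{\Phi_m(A)/2}\exp\left(-54\Delta_2\frac{\log^2d}{d^2}|N(A)|\right)\le n.
\]
\end{theorem}

For Theorem~\ref{t:main} we take $m$ as large as permitted. Taking $m=2$ instead gives the following by-product.

\begin{theorem}\label{t:gap}
In Theorem~\ref{t:main}, replace \textup{(P2)} by the assumption that the second largest adjacency eigenvalue of $G$ is at most $d-c$. Then the conclusion holds for $C_0\log^2d/d\le\lambda\le C_0$.
\end{theorem}

This applies to $Q^d$ and to the Cartesian products studied in~\cite{CEGK} (see Section~\ref{s:gap}), so for these graphs the expansion holds in the range suggested by Galvin. Narang and Perkins~\cite{NP} also obtain a convergent cluster expansion from a spectral hypothesis, but for bounded $\lambda$ they need the second eigenvalue to be $O(d/\sqrt{\log d})$.

\subsection{Key techniques and proof outline}
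The container lemma of~\cite{JMP} is proved in three stages. One builds a coarse approximation to $N(A)$, refines it by an algorithm that is iterated over a logarithmic number of scales, and finally reconstructs $A$ by an argument that depends on where the iteration stopped.

We instead write down a container directly. Each vertex of $\cD$ queries $m$ random neighbours, and is kept if all of them lie in $N(A)$. Every vertex of $A$ is kept, and the expected number of kept vertices is exactly $|N(A)|-\Phi_m(A)$. Summing over \emph{all} subsets of the container therefore gains a factor $(1+\lambda)^{-\Phi_m(A)}$, so there is nothing to refine or reconstruct. It remains to record the answers cheaply. We correlate the queries so that few vertices are queried at all, guess each answer from a nearby vertex of a second sparse sample, and list the wrong guesses. Their expected number is again controlled by $\Phi_m(A)$.

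The deduction of Theorem~\ref{t:main} is also shorter than in~\cite{CEGK}, because we discard the large defects before applying the cluster expansion. The Koteck\'y--Preiss condition then becomes one geometric series. The overlap of the two polymer models is bounded by a direct count, with no auxiliary measure or large deviation estimate.

Several of the ideas come from earlier work. The closest to Theorem~\ref{t:key} is the \emph{sparse exposure} of Hadas and Peled~\cite{HP}. They reveal a sparse sample of the configuration, and compare the free energy gained with the cost of encoding the sample by means of a roughness functional which is, up to normalisation and a constant factor, $\Phi_2$. Our argument can be seen as a version of this idea that is localised to one $2$-linked set and uses no entropy. Sampling $N(A)$ at density about $\log d/d^2$, and counting the outcome as an $8$-linked set, comes from the first stage of Sapozhenko's method~\cite{Sa,Ga19}. The queries are correlated by Broder's min-wise sampling~\cite{Br}. The polymer model is that of~\cite{JKP,JP,CEGK}, restricted to small polymers. Lemma~\ref{l:side}, and the direct count of independent sets that are small on both sides, go back at least to Galvin and Tetali~\cite{GT}.

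\subsection{Structure of the paper}
Section~\ref{s:prelim} contains notation and standard tools, and Section~\ref{s:key} the proof of Theorem~\ref{t:key}. In Section~\ref{s:reduce} we pass to a model with small polymers only, whose cluster expansion is controlled in Section~\ref{s:KP}. Theorems~\ref{t:main} and~\ref{t:gap} are proved in Sections~\ref{s:main} and~\ref{s:gap}, and Section~\ref{s:disc} has some closing remarks.

\section{Preliminaries}\label{s:prelim}

Throughout, $G$ is a $d$-regular bipartite graph on $n$ vertices with $d\ge5$ and co-degree at most $\Delta_2$. We write $\cD$ for one of its classes $\cO,\cE$, and $\cD'$ for the other. Logarithms are natural, and we put
\[
 \beta\coloneqq\log(1+\lambda),\qquad\text{so that}\qquad\beta\ge\tfrac12\min(\lambda,1).
\]
Implicit constants may depend on $\Delta_2$, $c$, $C_0$ and on the fixed indices $j,k,r$.

\subsection{Probabilistic tools}
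We need to choose a uniform element from each of many sets while using few elements in total.

\begin{lemma}\label{l:sample}
Let $(B_i)_{i\in J}$ be subsets of a finite set $Y$, each of size at least $b>0$, such that each $y\in Y$ lies in $B_i$ for at most $d^2$ indices $i$. Then there is a random map $\pi\colon J\to Y$ such that each $\pi(i)$ is uniform on $B_i$, and $\PP(y\in\pi(J))\le3\log d/b$ for every $y\in Y$.
\end{lemma}

\begin{proof}
Give the elements of $Y$ independent uniform labels in $[0,1]$, and let $\pi(i)$ be the element of $B_i$ with the least label. We may assume that $s\coloneqq2\log d/b<1$. For $y\in B_i$, the probability that $\pi(i)=y$ and that the label of $y$ exceeds $s$ is $(1-s)^{|B_i|}/|B_i|\le1/(d^2b)$. Hence $\PP(y\in\pi(J))\le s+1/b\le3\log d/b$.
\end{proof}

\subsection{Graph-theoretical tools}
By regularity, both classes have size $n/2$, and $|N(X)|\ge|X|$ for $X\subseteq\cD$. By inclusion--exclusion,
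\begin{equation}\label{e:codeg}
 |N(X)|\ge d|X|-\Delta_2|X|^2.
\end{equation}
There are $d(d-1)$ paths of length two starting at a vertex $y$, and at most $\Delta_2$ of them end at any one vertex. Thus
\begin{equation}\label{e:ball}
 \frac{d^2}{2\Delta_2}\le|N(N(y))|\le d^2,\qquad\text{and in particular}\qquad n\ge\frac{d^2}{\Delta_2}.
\end{equation}
A non-empty set of vertices is \emph{$r$-linked} if it becomes connected when vertices at distance at most $r$ in $G$ are joined. The next two lemmas are well known.

\begin{lemma}\label{l:count}
For even $r$, a vertex $v$ lies in at most $(4d^r)^{\ell-1}$ $r$-linked subsets of size $\ell$ of its own class.
\end{lemma}

\begin{proof}
Traverse a spanning tree of the set depth-first from $v$. The set is determined by which of the $2(\ell-1)$ steps go forward, together with one of at most $d^r$ destinations for each of the $\ell-1$ forward steps.
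\end{proof}

The \emph{closure} of $A\subseteq\cD$ is $[A]\coloneqq\{x\in\cD:N(x)\subseteq N(A)\}$. It is increasing in $A$, and $N([A])=N(A)$.

\begin{lemma}\label{l:side}
For every $I\in\mathcal{I}(G)$ there is a class $\cD$ with $|[I\cap\cD]|\le n/4$.
\end{lemma}

\begin{proof}
The neighbours of a vertex of $[I\cap\cE]$ lie in $N(I\cap\cE)$, and hence outside $I$. So $[I\cap\cE]$ and $N(I\cap\cO)$ are disjoint subsets of $\cE$, and $n/2\ge|[I\cap\cE]|+|N(I\cap\cO)|\ge|[I\cap\cE]|+|[I\cap\cO]|$.
\end{proof}

\subsection{Polymer models and the cluster expansion}
Two $2$-linked sets $S,S'\subseteq\cD$ are \emph{incompatible}, written $S\nsim S'$, if $N(S)\cap N(S')\ne\varnothing$. The \emph{components} of a set $J\subseteq\cD$ are its maximal $2$-linked subsets. Passing to components is a bijection between subsets of $\cD$ and families of pairwise compatible $2$-linked sets, and $w(J)$ is the product of the weights of the components of $J$. For a family $\cP$ of $2$-linked subsets of $\cD$, called \emph{polymers}, the partition function of the polymer model is therefore
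\[
 \Xi(\cP)\coloneqq\sum_{\substack{J\subseteq\cD\\ \text{all components of $J$ lie in }\cP}}w(J)\ \ge1.
\]

A \emph{cluster} is a tuple $\Gamma=(S_1,\dots,S_\ell)$ of $2$-linked subsets of $\cD$ for which the graph $H$ on $\{1,\dots,\ell\}$, with an edge $ij$ whenever $i\ne j$ and $S_i\nsim S_j$, is connected. We set
\[
 \|\Gamma\|\coloneqq\sum_i|S_i|,\qquad
 \nu(\Gamma)\coloneqq\sum_i|N(S_i)|,\qquad
 w(\Gamma)\coloneqq\phi(\Gamma)\frac{\lambda^{\|\Gamma\|}}{(1+\lambda)^{\nu(\Gamma)}}.
\]
Here $\phi(\Gamma)\coloneqq\frac1{\ell!}\sum_{H'}(-1)^{|E(H')|}$ is the Ursell function, the sum being over the connected spanning subgraphs $H'$ of $H$. The terms in Theorem~\ref{t:main} are
\begin{equation}\label{e:L}
 L_j^{\cD}\coloneqq\sum_{\|\Gamma\|=j}w(\Gamma).
\end{equation}
In~\cite{CEGK} the sets $S_i$ must also satisfy $|[S_i]|\le n/4$. For fixed $j$ and large $d$ this is automatic, since $|[S_i]|\le jd$ and $n\ge d^2/\Delta_2$.

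If $\|\Gamma\|\ge r$, we can choose subsets of the $S_i$ of total size $r$ and apply~\eqref{e:codeg} to each. Hence
\begin{equation}\label{e:nu}
 \nu(\Gamma)\ge rd-\Delta_2r^2\qquad\text{whenever }\|\Gamma\|\ge r.
\end{equation}

\subsection{The Koteck\'y--Preiss condition}
We quote the general convergence criterion of~\cite{KP}, in the form used in~\cite{JP}. We write $\Gamma\nsim S$ if some entry of $\Gamma$ is incompatible with $S$.

\begin{lemma}[Koteck\'y and Preiss]\label{l:KP}
Suppose that $f,g\colon\cP\to[0,\infty)$ satisfy
\[
 \sum_{S'\in\cP:\,S'\nsim S}w(S')e^{f(S')+g(S')}\le f(S)\qquad\text{for every }S\in\cP.
\]
Let $\Gamma=(S_1,\dots,S_\ell)$ range over the clusters with entries in $\cP$. Then $\sum_\Gamma w(\Gamma)$ converges absolutely to $\log\Xi(\cP)$, and
\[
 \sum_{\Gamma\nsim S}|w(\Gamma)|e^{g(S_1)+\dots+g(S_\ell)}\le f(S)\qquad\text{for every }S\in\cP.
\]
\end{lemma}

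\section{Random containers: proof of Theorem~\ref{t:key}}\label{s:key}

We use Lemma~\ref{l:sample} to choose $m+1$ independent random maps, none of which depends on $A$:
\begin{itemize}
\item maps $\tau_1,\dots,\tau_m\colon\cD\to\cD'$, with $\tau_i(x)$ uniform on $N(x)$;
\item a map $\pi\colon\cD'\to\cD'$, with $\pi(y)$ uniform on $N(N(y))$.
\end{itemize}
Let $T\coloneqq\bigcup_i\tau_i(\cD)$ and $R\coloneqq\pi(\cD')$. By the lemma and~\eqref{e:ball}, every $y\in\cD'$ satisfies
\begin{equation}\label{e:sparse}
 \PP(y\in T)\le\frac{3m\log d}{d}\qquad\text{and}\qquad\PP(y\in R)\le\frac{6\Delta_2\log d}{d^2}.
\end{equation}

Let $A\subseteq\cD$ be $2$-linked. Call $y\in\cD'$ a \emph{mistake} if exactly one of $y$ and $\pi(y)$ lies in $N(A)$, so that a fixed point of $\pi$ is never a mistake. The \emph{container} and the \emph{fingerprint} of $A$ are
\begin{align*}
 K(A)&\coloneqq\{x\in\cD:\tau_1(x),\dots,\tau_m(x)\in N(A)\},\\
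 F(A)&\coloneqq\bigl(R\cap N(A)\bigr)\cup\{y\in T\setminus R:y\text{ is a mistake}\}.
\end{align*}
Note that $A\subseteq K(A)$.

\begin{claim}\label{c:decode}
For every outcome of the random maps, $F(A)$ determines $K(A)$, and $F(A)$ is $8$-linked.
\end{claim}

\begin{claim}\label{c:mean}
We have $\EE|K(A)|=|N(A)|-\Phi_m(A)$ and
\[
 \EE|F(A)|\le\frac{6\Delta_2\log d}{d^2}|N(A)|+\frac{12\Delta_2m\log d}{d}\Phi_m(A).
\]
\end{claim}

We first deduce the theorem from the claims.

\begin{proof}[Proof of Theorem~\ref{t:key}]
Fix the maps. The sets $A$ with a given fingerprint are subsets of one container $K$, so the sum of $\lambda^{|A|}$ over them is at most $(1+\lambda)^{|K|}$. By Claim~\ref{c:decode} and Lemma~\ref{l:count},
\[
 \sum_A\lambda^{|A|}(1+\lambda)^{-|K(A)|}d^{-9|F(A)|}
 \le\sum_{\substack{F\subseteq\cD'\\ F\ 8\text{-linked}}}d^{-9|F|}
 \le\frac n2\sum_{\ell\ge1}(4d^8)^{\ell-1}d^{-9\ell}\le n.
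\]
Now take expectations, and apply Jensen's inequality $e^{\EE\xi}\le\EE e^{\xi}$ to each term on the left. This gives
\[
 \sum_A\lambda^{|A|}(1+\lambda)^{-\EE|K(A)|}d^{-9\EE|F(A)|}\le n.
\]
By Claim~\ref{c:mean}, we have $\lambda^{|A|}(1+\lambda)^{-\EE|K(A)|}=w(A)e^{\beta\Phi_m(A)}$. By the same claim and the hypothesis on $\lambda$,
\[
 9\log d\cdot\EE|F(A)|\le54\Delta_2\frac{\log^2d}{d^2}|N(A)|+\frac\beta2\Phi_m(A).
\]
Substituting these two relations proves the theorem.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:decode}]
Write $F=F(A)$. A vertex $y\in R$ lies in $N(A)$ if and only if $y\in F$. Since $\pi$ takes values in $R$, a vertex $y\in T\setminus R$ lies in $N(A)$ if and only if exactly one of $y$ and $\pi(y)$ lies in $F$. Hence $F$ determines $T\cap N(A)$, which determines $K(A)$.

If $x\in A$, then $y=\tau_1(x)$ lies in $T\cap N(A)$, so $y$ or $\pi(y)$ lies in $F$ by the previous paragraph. Thus every vertex of $A$ is within distance $3$ of $F$, and in particular $F\ne\varnothing$. Conversely, if $y\in F$, then $y$ or $\pi(y)$ lies in $N(A)$, so $y$ is within distance $3$ of $A$. As $A$ is $2$-linked, it follows that $F$ is $(3+2+3)$-linked.
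\end{proof}

\begin{proof}[Proof of Claim~\ref{c:mean}]
Write $p=p_A$. Counting the edges at $N(A)$ gives $\sum_xp(x)=|N(A)|$. Since the $\tau_i$ are independent, $\PP(x\in K(A))=p(x)^m$, and the first assertion follows.

A vertex $x\in\cD$ has $2d^2p(x)(1-p(x))$ ordered pairs of neighbours with exactly one member in $N(A)$. If $y$ is a mistake, then $(y,\pi(y))$ is such a pair for some $x$. By~\eqref{e:ball}, $\pi(y)$ takes any given value with probability at most $2\Delta_2/d^2$. So the expected number of mistakes is at most
\[
 4\Delta_2\sum_{x\in\cD}p(x)(1-p(x))=4\Delta_2\Phi_2(A)\le4\Delta_2\Phi_m(A).
\]
The set of mistakes depends only on $\pi$, so it is independent of $T$. The second assertion now follows from~\eqref{e:sparse}.
\end{proof}

\section{Reduction to small polymers}\label{s:reduce}

In Sections~\ref{s:reduce}--\ref{s:main}, $G$ and $\lambda$ are as in Theorem~\ref{t:main} and $d$ is large. Call a $2$-linked set $S\subseteq\cD$ \emph{small} if $|S|\le d^3\log n$, and \emph{large} if $|S|>d^3\log n$ and $|[S]|\le n/4$. Since $\beta\ge\frac12\min(\lambda,1)$, property (P1) gives
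\begin{equation}\label{e:small}
 (1+\lambda)^{|N(S)|}\ge d^{16|S|}\qquad\text{for every small }S.
\end{equation}

\begin{lemma}\label{l:large}
The large subsets of $\cD$ have total weight at most $n^{1-d}$.
\end{lemma}

\begin{proof}
It suffices to find an $m$ allowed in Theorem~\ref{t:key} such that every large $A$ satisfies
\begin{equation}\label{e:goal}
 \frac\beta2\Phi_m(A)\ge55\Delta_2\frac{\log^2d}{d^2}|N(A)|.
\end{equation}
Indeed, the theorem then gives $\sum_{A\text{ large}}w(A)e^{|N(A)|/d^2}\le n$, and $e^{|N(A)|/d^2}\ge n^d$ because $|N(A)|\ge|A|>d^3\log n$.

Let $2\le m\le d$. If $x\notin[A]$, then $p_A(x)\le1-1/d$, so $1-p_A(x)^{m-1}\ge1-e^{-(m-1)/d}\ge m/(4d)$. As $p_A=1$ on $[A]$, we obtain
\begin{equation}\label{e:Phi}
 \Phi_m(A)\ge\frac m{4d}\sum_{x\in\cD\setminus[A]}p_A(x)=\frac m{4d}\bigl(|N(A)|-|[A]|\bigr).
\end{equation}
If $A$ is large, then (P2) applied to $[A]$ gives $|N(A)|-|[A]|\ge\frac c{2d}|N(A)|$.

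Now take $m\coloneqq\lfloor\beta d/(216\Delta_2\log^2d)\rfloor$. Since $\frac12C_0\log^2d/d^{1/2}\le\beta\le C_0$, we have $2\le m\le d$, and
\[
 \frac\beta2\Phi_m(A)\ge\frac{c\beta m}{16d^2}|N(A)|,
 \qquad\text{where}\qquad
 \beta m\ge\frac{\beta^2d}{432\Delta_2\log^2d}\ge\frac{C_0^2\log^2d}{1728\Delta_2}.
\]
This implies~\eqref{e:goal} when $C_0$ is large in terms of $c$ and $\Delta_2$.
\end{proof}

From here to the end of Section~\ref{s:main} we do not use (P2), and the only bounds on $\lambda$ that we use are $\log^2d/d\le\lambda\le C_0$.

Let $\Xi^{\cD}$ be the partition function of the model whose polymers are the small subsets of $\cD$, and put $\hat Z\coloneqq(1+\lambda)^{n/2}(\Xi^{\cO}+\Xi^{\cE})$.

\begin{lemma}\label{l:approx}
We have $Z(G,\lambda)=e^{\delta}\hat Z$, where $-(1+\lambda)^{-n/4}\le\delta\le n^{1-d}$.
\end{lemma}

\begin{proof}
For $J\subseteq\cD$, the independent sets $I$ with $I\cap\cD=J$ contribute
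\[
 \lambda^{|J|}(1+\lambda)^{n/2-|N(J)|}=(1+\lambda)^{n/2}w(J)
\]
to $Z(G,\lambda)$. If $|[J]|\le n/4$, then each component of $J$ is small or large. By Lemma~\ref{l:large},
\[
 \sum_{J\subseteq\cD:\,|[J]|\le n/4}w(J)\le\Xi^{\cD}\prod_{A\text{ large}}(1+w(A))\le\Xi^{\cD}\exp(n^{1-d}).
\]
Together with Lemma~\ref{l:side}, this gives the upper bound on $\delta$.

For the lower bound, $\hat Z$ counts an independent set once for each class in which all its components are small. Let $\mathcal{B}$ be the family of sets counted twice. For $I\in\mathcal{B}$, the components of $I\cap\cO$ and $I\cap\cE$ have pairwise disjoint neighbourhoods, so multiplying~\eqref{e:small} over them gives $d^{16|I|}\le(1+\lambda)^n$. Therefore
\[
 \hat Z-Z(G,\lambda)\le\sum_{I\in\mathcal{B}}d^{|I|}\Bigl(\frac\lambda d\Bigr)^{|I|}
 \le(1+\lambda)^{n/16}\Bigl(1+\frac\lambda d\Bigr)^n\le(1+\lambda)^{n/4},
\]
where the last step holds because $\lambda\le C_0$ and $d$ is large. Since $\hat Z\ge2(1+\lambda)^{n/2}$, we get $e^\delta\ge1-\frac12(1+\lambda)^{-n/4}\ge\exp\bigl(-(1+\lambda)^{-n/4}\bigr)$.
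\end{proof}

\section{Verifying the Koteck\'y--Preiss condition}\label{s:KP}

\begin{lemma}\label{l:tail}
For each fixed $r\ge1$ we have $\log\Xi^{\cD}=\sum_{j=1}^{r-1}L_j^{\cD}+O\bigl(n(1+\lambda)^{-rd/2}\bigr)$.
\end{lemma}

\begin{proof}
Take $f(S)\coloneqq|S|$ and $g(S)\coloneqq\beta|N(S)|/2$. By~\eqref{e:small}, every small $S$ satisfies
\[
 w(S)e^{f(S)+g(S)}=(e\lambda)^{|S|}(1+\lambda)^{-|N(S)|/2}\le d^{-7|S|}.
\]
A polymer incompatible with $S$ contains one of the at most $d^2|S|$ vertices of $N(N(S))$. So, by Lemma~\ref{l:count},
\[
 \sum_{S'\nsim S}w(S')e^{f(S')+g(S')}\le d^2|S|\sum_{\ell\ge1}(4d^2)^{\ell-1}d^{-7\ell}\le f(S),
\]
and Lemma~\ref{l:KP} applies. Every cluster is incompatible with some singleton, so summing its conclusion over all singletons gives
\[
 \sum_\Gamma|w(\Gamma)|(1+\lambda)^{\nu(\Gamma)/2}\le n,
\]
where $\Gamma$ ranges over the clusters with small entries. By~\eqref{e:nu}, those with $\|\Gamma\|\ge r$ contribute $O(n(1+\lambda)^{-rd/2})$ to $\log\Xi^{\cD}$. The others contribute $\sum_{j<r}L_j^{\cD}$, since every $2$-linked set with fewer than $r$ vertices is small.
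\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $j$. If $\|\Gamma\|=j$, then the union of the entries of $\Gamma$ is a $2$-linked set of at most $j$ vertices. By Lemma~\ref{l:count} there are $O(nd^{2(j-1)})$ such sets. Each arises from $O(1)$ clusters with $\|\Gamma\|=j$, and these have $\phi(\Gamma)=O(1)$. Since $\lambda$ is bounded,~\eqref{e:nu} yields
\begin{equation}\label{e:Lbound}
 |L_j^{\cD}|=O\left(\frac{nd^{2(j-1)}\lambda^j}{(1+\lambda)^{jd}}\right).
\end{equation}

With $\delta$ as in Lemma~\ref{l:approx}, define $\varepsilon_k^{\cD}\coloneqq\delta+\log\Xi^{\cD}-\sum_{j=1}^kL_j^{\cD}$. Then
\[
 Z(G,\lambda)=(1+\lambda)^{n/2}\sum_{\cD\in\{\cO,\cE\}}\exp\Biggl(\sum_{j=1}^kL_j^{\cD}+\varepsilon_k^{\cD}\Biggr).
\]
This is the required identity, because $L_1^{\cD}=\frac n2\lambda(1+\lambda)^{-d}$.

It remains to bound $\varepsilon_k^{\cD}$. As $n\ge d^2/\Delta_2$, Lemma~\ref{l:approx} gives $|\delta|\le n(1+\lambda)^{-(k+1)d}$ for large $d$. Lemma~\ref{l:tail} with $r=2k+2$ therefore shows that
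\[
 \varepsilon_k^{\cD}=\sum_{j=k+1}^{2k+1}L_j^{\cD}+O\left(\frac{n}{(1+\lambda)^{(k+1)d}}\right).
\]
The expression in~\eqref{e:Lbound} is non-increasing in $j$, since $d^2\lambda\le(1+\lambda)^d$. Moreover, $d^{2k}\lambda^{k+1}\ge(d\lambda)^{k+1}\ge1$. Hence every term on the right is $O\bigl(nd^{2k}\lambda^{k+1}(1+\lambda)^{-(k+1)d}\bigr)$, as required.

Finally, (P1) for any $\lambda$ implies (P1) for $\lambda=1$, and the formula for $i(G)$ is the case $\lambda=k=1$.
\end{proof}

\section{Smaller fugacities: proof of Theorem~\ref{t:gap}}\label{s:gap}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Only the proof of Lemma~\ref{l:large} has to be changed. We now have $\beta\ge\frac12C_0\log^2d/d$, so $m=2$ is allowed in Theorem~\ref{t:key}. We may assume $c\le1$. To obtain~\eqref{e:goal} for large $C_0$, it is enough to show that $\Phi_2(A)\ge\frac c{6d}|N(A)|$ whenever $|[A]|\le n/4$.

Write $W=N(A)$ and $\rho=2|W|/n$. If $\rho>3/4$, then $|[A]|\le\frac23|W|$, and the bound follows from~\eqref{e:Phi}. Suppose that $\rho\le3/4$, let $M$ be the adjacency matrix of $G$, and write $\mathbf{1}_W=\rho\mathbf{1}_{\cD'}+h$. Then $\|h\|^2=(1-\rho)|W|$, and $h$ is orthogonal to $\mathbf{1}_{\cO}$ and $\mathbf{1}_{\cE}$, which span the eigenspaces of $\pm d$. The spectrum of $M$ is symmetric, so $\|Mh\|\le(d-c)\|h\|$. Hence
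\[
 \Phi_2(A)=\|\mathbf{1}_W\|^2-\frac{\|M\mathbf{1}_W\|^2}{d^2}
 =\|h\|^2-\frac{\|Mh\|^2}{d^2}\ge\frac cd\|h\|^2\ge\frac c{4d}|W|.\qedhere
\]
\end{proof}

For an example, let $G$ be a Cartesian product of connected regular bipartite graphs, each with at least two and at most a bounded number of vertices. The hypercube is of this form. By~\cite[Theorem 1.2]{CEGK}, $G$ has bounded co-degree, and subsets of a class whose size is polynomial in $d$ expand by a factor $\Omega(d)$. Since $\log n=O(d)$, this gives (P1) for all $\lambda\ge C_0\log^2d/d$. The eigenvalues of $G$ are sums of eigenvalues of the factors, so the gap between the top two is the least such gap among the factors. This is bounded away from zero, and so Theorem~\ref{t:gap} applies.

\section{Discussion}\label{s:disc}

The proof shows where the exponent $1/2$ in Theorem~\ref{t:main} comes from. The cost of the mistakes limits $m$ to order $\lambda d/\log^2d$. Property (P2) then guarantees a gain of order $\lambda^2|N(A)|/(d\log^2d)$, and this has to exceed the cost of recording $R\cap N(A)$, which is of order $|N(A)|\log^2d/d^2$. Theorem~\ref{t:gap} avoids this restriction through a better lower bound on $\Phi_2$. It does not settle~\cite[Conjecture 1.3]{JMP}, which asks for a container lemma at $\lambda=\tilde\Omega(1/d)$ with no spectral hypothesis.

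For the hypercube, a factor $\log d$ separates Theorem~\ref{t:gap} from the range in which Hadas and Peled~\cite{HP} prove long-range order. Our argument loses one logarithm in Lemma~\ref{l:sample} and another in counting fingerprints. It would be interesting to know whether one of these losses can be avoided, so that the expansion extends to $\lambda\ge C\log d/d$.

\end{document}
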